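# Surjective Epimorphisms in Large Varieties of Brouwerian and Heyting Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a Brouwerian algebra, generating a locally finite variety of width 3, that belongs to no proper variety of Brouwerian algebras with surjective epimorphisms. More strongly, every such variety satisfies an implicational identity that fails in this algebra. Thus, for positive logics whose implicational theorems hold at width 3, the infinite Beth property is equivalent to Craig interpolation, and it characterizes positive intuitionistic logic. A super-intuitionistic logic meeting the same condition can have the infinite Beth property only if it is contained in the logic of weak excluded middle. In contrast, every proper variety of Heyting algebras is contained in a proper variety with surjective epimorphisms.

## 1. Introduction

A homomorphism $h\colon \mathbf A\to\mathbf B$ in a variety $\mathsf K$ is an *epimorphism* if homomorphisms from $\mathbf B$ into members of $\mathsf K$ are determined by their restrictions to $h[A]$. When all epimorphisms are surjective, $\mathsf K$ has the *ES property*. Equivalently, whenever $\mathbf A$ is a proper subalgebra of $\mathbf B\in\mathsf K$, two distinct homomorphisms from $\mathbf B$ to a member of $\mathsf K$ agree on $A$. The *strong ES property* requires that they can be made to differ at any prescribed element of $B\smallsetminus A$. A logic algebraized by $\mathsf K$ has the infinite Beth definability property iff $\mathsf K$ has the ES property [4, Thm. 3.17].

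Let $\mathsf{BRA}$ and $\mathsf{HA}$ be the varieties of Brouwerian and of Heyting algebras. Their subvarieties algebraize the positive and the super-intuitionistic logics, respectively. All of these logics have the finite Beth property, by Kreisel [8]. Only finitely many of the varieties have the amalgamation property or the strong ES property, by Maksimova [9, 10, 11].

Bezhanishvili, Moraschini and Raftery [2] asked which of these varieties have the ES property itself. They proved that those of finite depth do, and they found a counter-example of width 2. Here, *width at most $n$* means that the identity $\bigvee_{i=0}^n(x_i\to\bigvee_{j\ne i}x_j)\approx\top$ holds. Moraschini and Wannenburg [12] then found a continuum of counter-examples. They refuted the ES property for the variety of all Heyting algebras of width at most $n$, for each $n\ge2$, and they determined the subvarieties of the Kuznetsov–Gerčiu variety that have it.

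These refutations rely on an *upper* bound for the variety, which limits the homomorphisms available. Enlarging the variety can destroy the epimorphism in question, so one might expect that the ES property can be restored by a moderate enlargement. Our main result shows otherwise: a small *lower* bound already excludes every proper subvariety of $\mathsf{BRA}$. Call an identity *implicational* if it involves only $\to$ and $\top$.

**Theorem 1.1.** *There is a Brouwerian algebra $\mathbf S$, generating a locally finite variety of width $3$, with the following property. Let $\mathsf K$ be a variety of Brouwerian algebras whose implicational identities all hold in $\mathbf S$ (for instance, let $\mathbf S\in\mathsf K$). Then the following are equivalent.*

1. *$\mathsf K$ has the ES property.*
2. *$\mathsf K$ has the strong ES property.*
3. *$\mathsf K$ has the amalgamation property.*
4. *$\mathsf K=\mathsf{BRA}$.*

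No finiteness or completeness assumption is made about $\mathsf K$. The proper subvarieties of $\mathsf{BRA}$ are closed under binary joins, so the theorem says that *all sufficiently large proper subvarieties lack the ES property*. This is so even though the varieties of finite depth, which have the property, together generate $\mathsf{BRA}$.

Heyting and Brouwerian algebras behave alike in [2], but here they differ.

**Theorem 1.2.**

1. *If a variety of Heyting algebras has the ES property and its implicational identities all hold in $\mathbf S$, then it contains every Heyting algebra satisfying $\neg x\vee\neg\neg x\approx\top$.*
2. *Every proper subvariety of $\mathsf{HA}$ is contained in a proper subvariety with the ES property.*

The algebra $\mathbf S$ is built from three chains joined in a spiral. Two homomorphisms supplied by the ES property behave, dually, like two tokens travelling along this spiral. Their joint positions form a spiral with twice as many chains. Iteration yields a tree (Section 5), and further applications of the ES property insert arbitrarily large finite trees into its branch points (Section 6).

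Two ideas come from earlier work. As in the counter-example of [2], we use infinite ascending configurations, in which two morphisms cannot differ for a last time. The plan of Section 6, to build all finite trees from a fork, follows Maksimova's treatment of amalgamation [9], although amalgams are not available to us.

Width 3 cannot be replaced by width 1 in Theorem 1.1, by [2, Cor. 5.7]. We have not decided whether it can be replaced by width 2.

## 2. Esakia Duality

We use the duality between Brouwerian algebras and pointed Esakia spaces [2, Thm. 3.2]. Below, a *space* is an Esakia space $X$ with a greatest point, and $X^*$ is its algebra of non-empty clopen up-sets. A *morphism* is a continuous isotone map $g$ with $g[{\uparrow}x]={\uparrow}g(x)$ for all $x$. Thus, every point above $g(x)$ *lifts* to a point above $x$. We write $X\in\mathsf K_*$ if $X^*\in\mathsf K$. In that case, $\mathsf K_*$ also contains the closed non-empty up-sets of $X$ and its images under morphisms. Each point of a closed set $a\subseteq X$ lies below a point of $\max a$, the set of maximal points of $a$ [6, Ch. 3].

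It is convenient to take complements. A *region* is a clopen down-set other than $X$. The operations $\top,\wedge,\vee$ of $X^*$ become $\emptyset,\cup,\cap$ on regions, and implication becomes
$$a-b:={\downarrow}(a\smallsetminus b)={\downarrow}((\max a)\smallsetminus b).$$
We identify subalgebras of $X^*$ with sets of regions that contain $\emptyset$ and are closed under $\cup$, $\cap$ and $-$.

Say that $a$ *avoids* $b$ if $b\cap\max a=\emptyset$, or equivalently if $a-b=a$. Write $a\ll b$ if $a\subseteq b$ and $b$ avoids $a$. The following facts are immediate.

- If $a\subseteq b\ll c$ or $a\ll b\subseteq c$, then $a\ll c$.
- A $\ll$-chain of regions, together with $\emptyset$, is a subalgebra.
- If $a_1,\dots,a_n$ avoid each other, then $\max\bigcup_i a_i$ is the disjoint union of the sets $\max a_i$.
- A morphism $g$ maps $\max g^{-1}[a]$ into $\max a$.

Let $\mathcal B$ be a subalgebra, let $a\in\mathcal B$, and let $Y,Z$ be Boolean combinations of members of $\mathcal B$. A *local condition over $\mathcal B$* is an assertion of the form
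$$Y\cap{\uparrow}\max a\subseteq Z\qquad\text{or}\qquad Y\cap{\uparrow}\max a\subseteq{\downarrow}Z.$$

**Lemma 2.1.** *Local conditions over $\mathcal B$ that hold in $X$ also hold in the dual $X'$ of $\mathcal B$.*

*Proof.* The canonical surjective morphism $f\colon X\to X'$ preserves and reflects membership in the regions from $\mathcal B$. Each maximal point of $a$ in $X'$ is therefore the image of a maximal point of $a$ in $X$. By lifting, $f$ maps ${\uparrow}\max a$ onto the corresponding subset of $X'$. The result follows, as $f$ is isotone. ∎

## 3. The Spiral

A *diagram* is a set $V$ of *vertices*, partitioned into *levels* $V_0,V_1,\dots$, with a set of *edges* $v\to w$, each leading from some $V_k$ to $V_{k+1}$. Every vertex must have a finite, non-zero number of successors. The level of $v$ is denoted by $|v|$. Let $J$ be the chain of non-negative rationals.

**Definition 3.1.** A *realization* of $V$ in a space $X$ is a family of regions $a(v,s)$, for $v\in V$ and $s\in J$, not all empty, such that:

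- **(R1)** $a(v,s)\ll a(v,t)$ whenever $s<t$;
- **(R2)** $a(v,s)\subseteq\bigcup_{v\to w}a(w,0)$;
- **(R3)** $a(v,s)$ avoids $a(w,t)$ whenever $v\neq w$, the levels of $v$ and $w$ differ by at most $1$, and $v\not\to w$.

The realization is *full* if all its regions are non-empty and $a(v,s)\subseteq a(w,0)$ for every edge $v\to w$. A variety $\mathsf K$ *fully realizes* $V$ if $V$ has a full realization in a member of $\mathsf K_*$.

Note that (R3) says nothing about levels that are further apart. This freedom is what allows our constructions to be iterated.

Let $m$ be a positive multiple of 3, and let $\varepsilon\colon\omega\to\mathbb Z/3$ be surjective, with period 3. The *spiral* $D(m,\varepsilon)$ has levels $\{k\}\times\mathbb Z/m$, and its edges are
$$(k,i)\to(k+1,i)\ \text{ always},\qquad (k,i)\to(k+1,i+1)\ \text{ if } i\equiv\varepsilon(k)\pmod 3.$$
We call $i$ the *lane* of $(k,i)$. The diagram $D(\infty,\varepsilon)$ is defined in the same way, with $\mathbb Z$ in place of $\mathbb Z/m$. Let $\iota(k)=k \bmod 3$.

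Order the set $P=D(3,\iota)\times J$ by declaring that $(v,s)\le(w,t)$ iff either $v=w$ and $s\le t$, or a non-empty path leads from $v$ to $w$. We define $\mathbf S$ to be the Brouwerian algebra of all up-sets of $P$.

**Lemma 3.2.** *Let $\mathsf K$ be a variety of Brouwerian algebras.*

1. *If the implicational identities of $\mathsf K$ hold in $\mathbf S$, then $\mathsf K$ fully realizes $D(3,\iota)$.*
2. *If $\mathsf K$ fully realizes $D(m,\iota)$ for infinitely many $m$, then it fully realizes $D(\infty,\iota)$.*

*Proof.* Let $x_a$ be the complement of a region $a$. Then $a\subseteq b$ iff $x_b\to x_a=\top$, while $a$ avoids $b$ iff $(x_b\to x_a)\to x_a=\top$. So, for each diagram $V$, there is a set $\Sigma$ of implicational terms in variables $x_{v,s}$ with the following property. The full realizations of $V$ are the assignments that send each term of $\Sigma$, and no variable, to $\top$.

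Factor the $\mathsf K$-free algebra on these variables by the filter that $\Sigma$ generates. This shows that $\mathsf K$ fully realizes $V$ iff it satisfies no identity
$$\varphi_1\to(\varphi_2\to\cdots(\varphi_n\to x_{v,s})\cdots)\approx\top\qquad(\varphi_1,\dots,\varphi_n\in\Sigma).$$

For $V=D(3,\iota)$, the assignment $x_{v,s}=P\smallsetminus{\downarrow}(v,s)$ refutes all these identities in $\mathbf S$. This proves (1).

For $V=D(\infty,\iota)$, each of the identities mentions finitely many vertices. If $m$ is large, reduction of lanes modulo $m$ is injective on these vertices, and it preserves and reflects edges between them. A full realization of $D(m,\iota)$ then refutes the identity, proving (2). ∎

**Lemma 3.3.** *The variety generated by $\mathbf S$ is locally finite and has width $3$.*

*Proof.* The poset $P$ is a union of three chains, and it has three-element antichains with a lower bound. This gives the width.

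For local finiteness, it suffices to bound the size of the $n$-generated subalgebras of $\mathbf S$ in terms of $n$ (see [1]). Fix $n$ up-sets, and let the *type* of a point be the set of those that contain it. Call two points *indistinguishable* if no member of the generated subalgebra separates them. Points related by a type-preserving bisimulation are indistinguishable.

Put $v_k=(k,k\bmod 3)$. For $p=(v,s)$, let $j(p)$ be the least $j$ such that a possibly empty path leads from $v$ to $v_j$. Then $|v|\le j(p)\le|v|+2$. The only vertices with two successors are the $v_k$, and the paths leaving $v_k$ next meet such a vertex at $v_{k+1}$ and at $v_{k+3}$.

Suppose all points with levels in $[k,l]$ have the same type, where $l\ge k+4$. Partition the points of level at least $k$ into singletons and the three classes
$$\{p:j(p)\le l-2\},\qquad\{p:j(p)=l-1\},\qquad\{p:j(p)=l\}.$$
A point of the first class lies below a member of every class. Within each of the other two classes, all points have the same upper bounds outside their class. The partition is therefore a type-preserving bisimulation, so all points with levels in $[k,l-4]$ are indistinguishable. Likewise, if the type is constant from some level onward, then the points from that level onward are indistinguishable.

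The type changes at most $n$ times along the chain $(v_0,0)<(v_1,0)<\cdots$, and each point of level $i\ge2$ lies between $(v_{i-2},0)$ and $(v_{i+3},0)$. So all but boundedly many levels are covered by at most $n+1$ intervals of indistinguishable points. On the remaining levels, points with the same vertex and type are indistinguishable. The number of indistinguishability classes is therefore bounded in terms of $n$, as required. ∎

## 4. Pairs of Morphisms

Fix a realization $a$ of a diagram $V$ with finite levels, in a space $X$.

A *timetable* assigns to each vertex $v$, of level $k$ say, an interval $I_v=[\tau_v,\tau'_v)$ of rationals, with rational endpoints
$$k\le\tau_v<k+\tfrac12,\qquad k+1\le\tau'_v<k+\tfrac32,$$
subject to the following conditions.

- **(T1)** $\tau'_v\le\tau_w$ whenever $v\to w$.
- **(T2)** $a(v,s)\subseteq\bigcup\{a(w,0): v\to w\text{ and }\tau_w=\tau'_v\}$.

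We say that $v$ is *alive* at the times $t\in I_v$. Choosing an order isomorphism $I_v\cong J$, we re-index the regions $a(v,s)$ as $a[v,t]$, for $t\in I_v$. In particular, $a[v,\tau_v]=a(v,0)$. For $t\in J$, put
$$c_t=\bigcup\{a[v,t]: v\text{ is alive at }t\}.$$

**Lemma 4.1.** *The set $\max c_t$ is the disjoint union of the sets $\max a[v,t]$, for $v$ alive at $t$. Moreover, $c_s\ll c_t$ whenever $s<t$.*

*Proof.* The levels of two vertices alive at $t$ differ by at most 1, and no edge joins them, by (T1). Their regions avoid each other, by (R3), which gives the first claim.

If $s<t$, then $c_s\subseteq c_t$, by (R1) and repeated use of (T2). Given $v$ alive at $s$, choose $s'\in I_v$ with $s<s'<t$. Then $a[v,s]\ll a[v,s']\subseteq c_t$, so $c_t$ avoids $a[v,s]$. Hence $c_t$ avoids $c_s$. ∎

A *base* is a subalgebra $\mathcal A$ that contains every $c_t$ and satisfies the following condition at some time $t$: two distinct vertices have non-empty regions at $t$, and each member of $\mathcal A$ either contains $c_t$ or is $\ll c_t$. Neither of those two regions can then belong to $\mathcal A$.

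Suppose that $X\in\mathsf K_*$, where $\mathsf K$ has the ES property, and that $\mathcal A$ is a base. **Replace $X$ by the dual of the subalgebra generated by $\mathcal A$ and the regions $a(v,s)$.** This preserves all algebraic relations between these regions. By Lemma 2.1, it also preserves the local conditions that they satisfy.

Since $\mathcal A$ is a proper subalgebra, there are $W\in\mathsf K_*$ and distinct morphisms $g,h\colon W\to X$ with $g^{-1}[c]=h^{-1}[c]$ for all $c\in\mathcal A$. Put
$$C_t=g^{-1}[c_t]=h^{-1}[c_t],\qquad N_t=\max C_t.$$
For $z\in N_t$, Lemma 4.1 gives unique vertices $v,v'$, alive at $t$, with $g(z)\in\max a[v,t]$ and $h(z)\in\max a[v',t]$. We call $(v,v')$ the *position* of $z$ at time $t$.

Let $V\otimes V$ be the diagram with levels $V_k\times V_k$ and with edges defined coordinatewise. For a vertex $(v,v')$ of this diagram and $t\in I_v\cap I_{v'}$, put
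$$b[v,v',t]={\downarrow}\{z\in N_t: z\text{ has position }(v,v')\}.$$

**Lemma 4.2.** *With this notation, the following statements hold, as do their analogues with $g$ and $h$ interchanged.*

1. *If $z\in W$ and $g(z)\in a[v,t]$, then some $z'\ge z$ in $N_t$ has a position with first coordinate $v$.*
2. *Let $z\in N_s$ and $z'\in N_t$ have positions $(v,v')$ and $(w,w')$, where $z\le z'$. If the levels of $v$ and $w$ differ by at most $1$, then $w=v$ or $v\to w$.*
3. *At some time, some point has a position $(v,v')$ with $v\ne v'$.*
4. *The sets $b[v,v',t]$ are regions. When each $I_v\cap I_{v'}$ is identified with $J$, they satisfy (R1) and (R3) for $V\otimes V$.*

*Proof.* (1) Choose $x\in\max a[v,t]$ above $g(z)$, and lift it to $z_1\ge z$. Then $z_1\in C_t$, so there is $z'\ge z_1$ in $N_t$. As $x\le g(z')\in c_t$ and $x\in\max c_t$, we have $g(z')=x$.

(2) We have $g(z)\in a[w,t]\cap\max a[v,s]$, so (R3) applies.

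(3) Otherwise, (1) shows that $g^{-1}[a[v,t]]$ and $h^{-1}[a[v,t]]$ both equal $b[v,v,t]$, for all $v$ and all $t\in I_v$. Then $g^{-1}$ and $h^{-1}$ agree on a generating set, contradicting $g\neq h$.

(4) We have
$$b[v,v',t]=C_t-\Big(\bigcup_{u\ne v}g^{-1}[a[u,t]]\ \cup\bigcup_{u'\ne v'}h^{-1}[a[u',t]]\Big),$$
where $u,u'$ range over the vertices alive at $t$. So this is a region. Its maximal points are the points of $N_t$ with position $(v,v')$.

Let $s<t$ in $I_v\cap I_{v'}$, and let $z\in\max b[v,v',s]$. By (1), some $z'\ge z$ in $N_t$ has a position $(v,u')$. Both $u'$ and $v'$ are alive at $t$, so $u'=v'$, by (2) and (T1). Thus $b[v,v',s]\subseteq b[v,v',t]$. Since $C_s\ll C_t$, (R1) follows.

Finally, suppose $b[w,w',t]$ meets $\max b[v,v',s]$, where the levels differ by at most 1. By (2), either $v=w$ or $v\to w$, and likewise for $v',w'$. Comparing levels, we see that $(v,v')=(w,w')$ or $(v,v')\to(w,w')$. This is (R3). ∎

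## 5. Longer Spirals

Throughout this section and the next, $\mathsf K$ is a variety of Brouwerian algebras **with the ES property**.

**Lemma 5.1.** *If $m$ is finite and $\mathsf K$ fully realizes $D(m,\varepsilon)$, then $\mathsf K$ fully realizes $D(2m,2\varepsilon+1)$.*

*Proof.* Call lane $i$ *active* at level $k$ if $i\equiv\varepsilon(k)\pmod3$. Put $\theta(0,i)=0$. Choose rationals $\theta(k+1,i)\in[k+1,k+\frac32)$ so that:

- $\theta(k+1,i)=\theta(k+1,i+1)$ whenever $i$ is active at level $k$;
- distinct lanes that are active at level $k$ receive distinct values.

The intervals $I_{(k,i)}=[\theta(k,i),\theta(k+1,i))$ form a timetable in which $\tau'_v=\tau_w$ for every edge $v\to w$. At each time, exactly one vertex in each lane is alive. Apply Section 4 to the base $\{\emptyset\}\cup\{c_t:t\in J\}$.

**Claim.** *Let $v\ne v'$ have level $k$, let $v\to w$ and $v'\to w'$, and let $t=\max\{\tau_w,\tau_{w'}\}$. Then $b[v,v',s]\subseteq b[w,w',t]$ for all $s\in I_v\cap I_{v'}$.*

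Let $z\in\max b[v,v',s]$. By fullness, $g(z)\in a[w,t]$. The vertices alive at times in $[k+1,k+\frac32)$ have level $k$ or $k+1$.

**Case I.** One of $v,v'$, say $v'$, has only one successor. By Lemma 4.2(1), some $z'\ge z$ in $N_t$ has a position $(w,u')$. By Lemma 4.2(2), $u'$ is $v'$ or $w'$. But $v'$ is no longer alive at $t$, so $u'=w'$.

**Case II.** Both have two successors. Then $\tau_w\neq\tau_{w'}$, and we may assume that $\tau_w<\tau_{w'}=t$. Choose $z'\ge z$ in $N_{\tau_w}$ with a position $(w,u')$. The successors of $v'$ are not yet alive, so $u'=v'$. Hence $h(z')\in a[w',t]$, and some $z''\ge z'$ in $N_t$ has a position $(u,w')$. As $|u|\le k+1=|w|$, Lemma 4.2(2) gives $u=w$. This proves the Claim.

By Lemma 4.2(3), some point has a position $(v,v')$ in two distinct lanes. We may assume that $|v|=|v'|$. Indeed, if $|v|=k+1$ and $|v'|=k$, let $w'$ be the successor of $v'$ in its own lane. Lemma 4.2(1),(2) then produce the position $(v,w')$ at time $k+\frac32$. The other case is symmetric.

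For $i\in\mathbb Z/m$, define pairs of lanes
$$\pi(2i)=(i,i+1),\qquad\pi(2i+1)=(i,i+2).$$
These $2m$ pairs are distinct, and each consists of two distinct lanes. Consider the subdiagram of $V\otimes V$ that they induce, where $V=D(m,\varepsilon)$.

The two lanes of a pair are never active together. Also, neither $(i+1,i+1)$ nor $(i,i+3)$ is among the pairs. So, apart from the edges that keep both lanes fixed, the edges leaving level $k$ are
$$\pi(2i)\to\pi(2i+1)\ \text{ if } i+1\equiv\varepsilon(k),\qquad \pi(2i+1)\to\pi(2i+2)\ \text{ if } i\equiv\varepsilon(k).$$
In other words, $\pi(j)\to\pi(j+1)$ iff $j\equiv2\varepsilon(k)+1\pmod 3$. The subdiagram is therefore $D(2m,2\varepsilon+1)$.

Start at $(v,v')$, keep the second lane fixed, and advance the first whenever possible, until it is immediately behind the second. From there, the edges above lead to every $\pi(j)$ on all sufficiently high levels. The two lanes stay distinct throughout. By the Claim and (R1), the regions $b$ of the subdiagram are all non-empty from some level $k_0$ onward, and we may take $k_0$ divisible by 3.

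Discard the levels below $k_0$. The Claim and Lemma 4.2(4) show that what remains is a full realization of $D(2m,2\varepsilon+1)$ in $W$. ∎

A diagram is a *tree* if level 0 has one vertex and every other vertex has exactly one predecessor. Its levels are then finite. We use the words *parent*, *child* and *descendant* as usual, counting each vertex among its own descendants.

**Lemma 5.2.** *If $\mathsf K$ fully realizes $D(3,\iota)$, then it fully realizes a tree with infinitely many levels on which every vertex has exactly two children.*

*Proof.* Since $2(2\iota+1)+1=\iota$, Lemma 5.1 shows that $\mathsf K$ fully realizes $D(3\cdot4^d,\iota)$ for every $d$. By Lemma 3.2(2), it fully realizes $D(\infty,\iota)$. Full realizations restrict to induced subdiagrams, so it suffices to find such a tree in $D(\infty,\iota)$.

If $k$ and $i$ are multiples of 3, two paths of length 3 leave $(k,i)$: a *straight* one to $(k+3,i)$ and a *diagonal* one to $(k+3,i+3)$. Begin with $(0,0)$. Suppose the tree has been built up to a level divisible by 3, where its $r$ vertices lie in lanes divisible by 3. List them in increasing order of lanes.

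For $p=1,\dots,r-1$ in turn, extend the first $p$ branches by straight paths and the others by diagonal paths. All gaps between the occupied lanes are now at least 6. Next, extend every branch by *both* paths. Repeat this procedure indefinitely.

Two distinct vertices of $D(\infty,\iota)$ share a successor only if they lie in adjacent lanes and the one in the lower lane has two successors. In our construction, adjacent lanes are occupied only just after a fork, by $(k+1,i)$ and $(k+1,i+1)$, and the former has only one successor. So the chosen vertices induce a tree, as required. ∎

## 6. Epimorphisms in Brouwerian Varieties

So far, we have obtained only implicational information about $\mathsf K$. We now find finite algebras in $\mathsf K$ itself.

A *pattern* on a finite set $\Lambda$, with $|\Lambda|\ge2$, is a family $F$ of subsets of $\Lambda$ that contains $\emptyset$, $\Lambda$ and all singletons. Ordered by $\supseteq$, it is a finite space.

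Consider a realization $a$ of a tree $V$. For $v\in V$, let
$$U_v=\bigcup_{s\in J}{\uparrow}\max a(v,s).$$
Given a *colouring* $\chi\colon V_{n+1}\to\Lambda$ and a point $x$, put
$$\sigma(x)=\{\chi(w):w\in V_{n+1}\text{ and }x\in a(w,0)\}.$$
If $v\in V_n$ and $x\in U_v$, then only children of $v$ contribute to $\sigma(x)$, by (R3).

Level $n$ *displays* $F$ if there is a colouring such that, for all $v\in V_n$:

- **(D1)** $\sigma(x)=\Lambda$ for all $s\in J$ and $x\in a(v,s)$;
- **(D2)** $\sigma(x)\in F$ for all $x\in U_v$;
- **(D3)** if $x\in U_v$ and $\sigma(x)\supseteq E\in F$, then $\sigma(y)=E$ for some $y\ge x$.

Condition (D3) is automatic when $|E|\le1$: take for $y$ the greatest point of the space, or a maximal point of a suitable $a(w,0)$. All three conditions survive the replacement of $X$ in Section 4, by Lemma 2.1.

We say that $\mathsf K$ *supports* $F$ if some realization of a tree, in a member of $\mathsf K_*$, has infinitely many levels that display $F$. In that case,
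$$F^*\in\mathsf K. \tag{6.1}$$
Indeed, by (R2), some displaying level has a non-empty region $a(v,s)$. For $x\in\max a(v,s)$, the map $\sigma$ is a morphism from ${\uparrow}x$ onto $F$.

### The common construction

The next two lemmas begin in the same way. Let $\Omega$ be an infinite set of levels displaying a given pattern, and fix a colouring for each. Choose vertices $u_n$, for $n\in\Omega$, with $|u_n|\le n$, so that every vertex is chosen infinitely often. A vertex of level $n\in\Omega$ is of the *first kind* if it is a descendant of $u_n$, and of the *second kind* otherwise.

In each lemma, we shall specify a timetable with $\tau'_v=|v|+1$ for all $v$. Vertices alive at the same time then have the same level. We shall also specify a subalgebra $\mathcal A$. It will consist of $\emptyset$, the $c_t$, and some regions $d$ for which there is $n\in\Omega$ with
$$c_s\subseteq d\subseteq c_{n+1}\quad\text{for all }s<n+1.$$
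Any such subalgebra is a base. To see this, take $t=n+\frac74$ for a large $n\in\Omega$. By (D1), two vertices have non-empty regions at that time.

Apply Section 4. By Lemma 4.2(3), some position $(u,u')$ with $u\neq u'$ occurs. Let $V'$ be the tree of descendants of $(u,u')$ in $V\otimes V$, keeping the old numbering of levels.

The regions $b$ form a realization of $V'$. Conditions (R1) and (R3) come from Lemma 4.2(4). For (R2), let $(v,v')$ have level $k$. Each point of $\max b[v,v',s]$ lies below a point of $N_{k+1}$, whose position $(w,w')$ is a child of $(v,v')$, by Lemma 4.2(2). Moreover, $k+1$ is then the left endpoint of $I_w\cap I_{w'}$.

The set $\Omega'=\{n\in\Omega:u_n=u\}$ is infinite. If $(v,v')\in V'$ has level $n\in\Omega'$, then $v$ is of the first kind and $v'$ is of the second. Also,
$$z\in U_{(v,v')}\quad\text{implies}\quad g(z)\in U_v\ \text{ and }\ h(z)\in U_{v'}.$$
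We shall colour $V'_{n+1}$, for $n\in\Omega'$, and denote the resulting analogue of $\sigma$ by $\sigma'$.

**Lemma 6.1.** *Suppose $\mathsf K$ supports a pattern $F$ on $\Lambda$, and $*\notin\Lambda$. Let $G$ be either $F$ or $F\smallsetminus\{\Lambda\}$. Then $\mathsf K$ supports*
$$G\cup\{\{*\},\ \Lambda\cup\{*\}\}.$$

*Proof.* For each vertex $v$ of the first kind, of level $n\in\Omega$, define a region $r_v$ as follows.

If $G=F$, let $r_v=a(v,1)$. Then discard the regions $a(v,s)$ with $s\ge1$, and re-index the others by $J$. If $G=F\smallsetminus\{\Lambda\}$, let
$$r_v=\bigcap_{\lambda\in\Lambda}\ \bigcup\{a(w,0):v\to w\text{ and }\chi(w)=\lambda\}.$$

In both cases, (R1)–(R3) and (D1)–(D3) give the following.

- **(a)** $a(v,s)\subseteq r_v\subseteq\bigcup_{v\to w}a(w,0)$ for all $s$. Every $a(w,0)$ with $w\in V_{n+1}$ avoids $r_v$. Also, $r_v\cap U_{v'}=\emptyset$ for all other $v'\in V_n$.
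- **(b)** For $x\in U_v$, we have $\sigma(x)=\Lambda$ if $x\in r_v$, and $\sigma(x)\in G$ otherwise.
- **(c)** If $x\in U_v\cap r_v$ and $E\in G$, then $\sigma(y)=E$ for some $y\ge x$ outside $r_v$.

In (c), when $G=F$ and $E=\Lambda$, take for $y$ a maximal point of the discarded region $a(v,2)$.

Fix $\lambda_0\in\Lambda$. Call a vertex *late* if its parent is of the second kind and its colour is $\lambda_0$. Put $\tau_w=|w|+\frac14$ for late $w$, and $\tau_w=|w|$ otherwise. This is a timetable. For vertices of the second kind, (T2) follows from (D1), applied to a colour other than $\lambda_0$. For all others, it follows from (R2).

For $n\in\Omega$, let $e_n$ be the union of the regions $a(w,0)$ for late $w\in V_{n+1}$. The union of those for the other $w\in V_{n+1}$ is $c_{n+1}$. Put
$$r_n=(c_{n+1}\cap e_n)\cup\bigcup\{r_v: v\in V_n\text{ is of the first kind}\}.$$
By (a) and (D1), $c_s\subseteq r_n$ for $n+\frac12\le s<n+1$. Hence $c_s\ll r_n$ for all $s<n+1$. By (a) and (R3), $r_n\ll c_{n+1}$. So $\emptyset$, the $c_t$ and the $r_n$ form a subalgebra $\mathcal A$, to which we apply the common construction.

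On $U_v$, for $v$ of the first kind, $r_n$ coincides with $r_v$. So (b) and (c) hold with $r_n$ in place of $r_v$. On $U_{v'}$, for $v'$ of the second kind, $r_n$ coincides with $c_{n+1}\cap e_n$. These are local conditions on the regions that we retain, so they survive the replacement of $X$.

Let $n\in\Omega'$. Give $(w,w')\in V'_{n+1}$ the colour $*$ if $w'$ is late, and the colour $\chi(w)$ otherwise. For $(v,v')\in V'_n$ and $z\in U_{(v,v')}$, we claim that
$$\sigma'(z)\smallsetminus\{*\}=\sigma(g(z)),\qquad\text{and}\qquad *\in\sigma'(z)\iff h(z)\in e_n. \tag{6.2}$$

The inclusion and the implication from left to right follow from the definition of $b$. Conversely, if $g(z)\in a(w,0)$ with $w\in V_{n+1}$, then $w$ is a child of $v$ and is not late. Lemma 4.2(1),(2) give a point above $z$ whose position at time $n+1$ is a child $(w,w')$ of $(v,v')$. Here $w'$ is not late, since it is alive at $n+1$. Thus $\chi(w)\in\sigma'(z)$. If $h(z)\in e_n$, argue in the same way with $h$, at time $n+\frac54$. This proves (6.2).

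As $r_n,c_{n+1}\in\mathcal A$, we now have
$$g(z)\in r_n\iff h(z)\in c_{n+1}\cap e_n\iff \sigma(g(z))\ne\emptyset\text{ and }*\in\sigma'(z). \tag{6.3}$$

If $g(z)\in r_n$, then $\sigma'(z)=\Lambda\cup\{*\}$, by (b), (6.2) and (6.3). This applies to the maximal points of each $b[v,v',s]$, so (D1) holds. If $g(z)\notin r_n$, the same facts give $\sigma'(z)\in G\cup\{\{*\}\}$. So (D2) holds.

For (D3), it suffices to consider a non-empty $E\in G$ with $E\subseteq\sigma'(z)$. If $*\notin\sigma'(z)$, apply the original (D3) at $g(z)$ and lift. If $*\in\sigma'(z)$, then $g(z)\in r_n$, by (6.3). Lift the point supplied by (c) to $z'\ge z$. Then $\sigma(g(z'))=E$ and $*\notin\sigma'(z')$, by (6.3), so $\sigma'(z')=E$. ∎

**Lemma 6.2.** *Suppose $\mathsf K$ supports a pattern $G\cup\{\{*\},\Lambda\cup\{*\}\}$, where $G$ consists of subsets of $\Lambda$ and $*\notin\Lambda$. Let $\bar\Lambda$ be a disjoint copy of $\Lambda$, and $\bar G$ the corresponding copy of $G$. Then $\mathsf K$ supports*
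$$G\cup\bar G\cup\{\Lambda\cup\bar\Lambda\}.$$

*Proof.* Use the timetable with $\tau_v=|v|$ for all $v$. For $n\in\Omega$, let $p_n$ be the union of the regions $a(w,0)$, $w\in V_{n+1}$, for which either

- the parent of $w$ is of the first kind and $\chi(w)\neq*$, or
- the parent of $w$ is of the second kind and $\chi(w)=*$.

Let $q_n$ be the union of the remaining regions $a(w,0)$, $w\in V_{n+1}$.

Then $p_n\cup q_n=c_{n+1}$, and $p_n,q_n$ avoid each other. It follows that
$$p_n\cap q_n\ll p_n,\qquad p_n\cap q_n\ll q_n,\qquad c_{n+1}-p_n=q_n,\qquad c_{n+1}-q_n=p_n.$$
By (D1) and (R3), $c_s\subseteq p_n\cap q_n$ for $n\le s<n+1$. Hence $c_s\ll p_n\cap q_n$ for all $s<n+1$. So $\emptyset$, the $c_t$ and the regions $p_n,q_n,p_n\cap q_n$ form a subalgebra $\mathcal A$. Apply the common construction to it.

Let $n\in\Omega'$, $(v,v')\in V'_n$ and $z\in U_{(v,v')}$. As $p_n,q_n\in\mathcal A$, we have
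$$\sigma(g(z))\cap\Lambda\ne\emptyset\iff *\in\sigma(h(z)),\qquad \sigma(h(z))\cap\Lambda\ne\emptyset\iff *\in\sigma(g(z)). \tag{6.4}$$
Similarly, if $(w,w')\in V'_{n+1}$ occurs as a position at time $n+1$, then exactly one of $\chi(w),\chi(w')$ is $*$.

Give such a pair the colour $\chi(w)$ if $\chi(w)\ne*$, and the colour $\overline{\chi(w')}$ otherwise. The other pairs have $b[w,w',n+1]=\emptyset$ and may be coloured arbitrarily. By Lemma 4.2(1),(2),
$$\sigma'(z)=\big(\sigma(g(z))\cap\Lambda\big)\ \cup\ \overline{\sigma(h(z))\cap\Lambda}.$$
This gives (D1) at once.

If both parts of this union are non-empty, then $\sigma(g(z))$ and $\sigma(h(z))$ both contain $*$ and an element of $\Lambda$, by (6.4). Both are therefore $\Lambda\cup\{*\}$, and $\sigma'(z)=\Lambda\cup\bar\Lambda$. If only the first part is non-empty, then $*\notin\sigma(g(z))$, so $\sigma'(z)=\sigma(g(z))\in G$. The case of the second part is symmetric, so (D2) holds.

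For (D3), let $E\in G$ with $E\subseteq\sigma'(z)$. Apply the original (D3) at $g(z)$ and lift, obtaining $z'\ge z$ with $\sigma(g(z'))=E$. Since $*\notin E$, (6.4) gives $\sigma'(z')=E$. Members of $\bar G$ are treated symmetrically, using $h$. ∎

**Theorem 6.3.** *If a variety $\mathsf K$ of Brouwerian algebras has the ES property and fully realizes $D(3,\iota)$, then $\mathsf K=\mathsf{BRA}$.*

*Proof.* Let $T$ be a finite rooted tree, in the order-theoretic sense, with at least two leaves and with no node having exactly one cover. Its *pattern* consists of $\emptyset$ and, for each node, the set of leaves above that node. As a space, this is $T$ with a greatest point adjoined. Its dual is the Brouwerian algebra of up-sets of $T$.

By Lemma 5.2, $\mathsf K$ supports the pattern of the two-leaf fork, which is the power set of $\{0,1\}$. Indeed, on each branching level, colour the two children of every vertex differently. Then (D1) follows from fullness, while (D2) and (D3) are automatic.

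Lemma 6.1, followed by Lemma 6.2, yields two operations on trees that preserve support.

- With $G=F$, we place two copies of $T$ above a new root.
- With $G=F\smallsetminus\{\Lambda\}$, we duplicate each subtree immediately above the root of $T$.

So $\mathsf K$ supports the pattern of the complete $2^j$-ary tree of height $d$, for all $j,d\ge1$. By (6.1), it contains the up-set algebras of these trees. Every finite rooted tree is a p-morphic image of one of them, and every non-theorem of intuitionistic logic fails on a finite rooted tree [5, Ch. 2]. Hence $\mathsf K=\mathsf{BRA}$. ∎

*Proof of Theorem 1.1.* The first assertion is Lemma 3.3. Lemma 3.2(1) and Theorem 6.3 give (1)⇒(4). The implication (4)⇒(3) is known [11]. Every subvariety of $\mathsf{BRA}$ has the weak ES property, which together with amalgamation implies the strong ES property [2, Thms. 1.3 and 2.1]. This gives (3)⇒(2), and (2)⇒(1) is clear. ∎

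For positive logics, Craig interpolation corresponds to amalgamation [11]. We therefore obtain the following.

**Corollary 6.4.** *Let $\mathbf L$ be a positive logic whose implicational theorems hold in all Brouwerian algebras of width at most $3$. Then $\mathbf L$ has the infinite Beth property iff it has Craig interpolation, iff it is positive intuitionistic logic.*

## 7. Epimorphisms in Heyting Varieties

For $\mathbf A\in\mathsf{BRA}$, let $\mathbf A_\bot$ be the Heyting algebra obtained by adjoining a new least element. An element $x$ of a Heyting algebra is *dense* if $\neg x=\bot$. The dense elements of a nontrivial Heyting algebra $\mathbf C$ form a Brouwerian algebra $\mathbf C^d$, and $(\mathbf C^d)_\bot$ embeds in $\mathbf C$.

*Proof of Theorem 1.2(1).* Let $\mathsf K$ be such a variety. It is nontrivial, so
$$\mathsf K^+=\{\mathbf A\in\mathsf{BRA}:\mathbf A_\bot\in\mathsf K\}$$
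contains the trivial algebra. It is closed under subalgebras and homomorphic images. It is also closed under non-empty products, because $(\prod_i\mathbf A_i)_\bot$ embeds in $\prod_i(\mathbf A_i)_\bot$. So $\mathsf K^+$ is a variety.

It has the ES property. For, let $\mathbf A$ be a proper subalgebra of $\mathbf B\in\mathsf K^+$. There are distinct homomorphisms $\mathbf B_\bot\to\mathbf C\in\mathsf K$ that agree on $A_\bot$. Since the elements of $B$ are dense, these restrict to distinct homomorphisms $\mathbf B\to\mathbf C^d\in\mathsf K^+$.

The proof of Lemma 3.2(1), applied to the $\mathsf K$-free algebra, supplies $\mathbf C\in\mathsf K$ with elements $x_{v,s}\neq\top$ that satisfy the conditions $\Sigma$ for $D(3,\iota)$. If $s<t$, then (R1) gives
$$\neg x_{v,s}\ \le\ x_{v,s}\to x_{v,t}\ =\ x_{v,t}\ \le\ x_{v,s},$$
so $x_{v,s}$ is dense. Hence $\mathsf K^+$ fully realizes $D(3,\iota)$, and $\mathsf K^+=\mathsf{BRA}$, by Theorem 6.3.

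Finally, the algebras $\mathbf A_\bot$ generate the variety defined by $\neg x\vee\neg\neg x\approx\top$, because its logic is determined by the finite posets with a greatest element [5]. ∎

This variety satisfies the same negation-less identities as $\mathsf{HA}$ [5], and it has the ES property, as does $\mathsf{HA}$ [10]. So we have:

**Corollary 7.1.** *Let $\mathbf L$ be a super-intuitionistic logic whose implicational theorems hold in all Heyting algebras of width at most $3$.*

1. *If $\mathbf L$ is axiomatized by negation-less formulas, then it has the infinite Beth property iff it is intuitionistic logic.*
2. *If $\mathbf L$ proves $\neg x\vee\neg\neg x$, then it has the infinite Beth property iff it is axiomatized by this formula alone.*

In particular, no locally finite variety of Heyting or Brouwerian algebras containing $\mathbf S$ has the ES property, and neither does any such variety of finite width.

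For the second part of Theorem 1.2, we use the negative closure of a variety, studied in [3]. An element of a Heyting algebra $\mathbf A$ is *regular* if it has the form $\neg x$. The regular elements form a Boolean algebra $\mathbf A_\neg$, and $\neg\neg\colon\mathbf A\to\mathbf A_\neg$ is a surjective homomorphism.

Let $\mathsf K^\neg$ consist of the Heyting algebras in which the regular elements generate a member of $\mathsf K$. This is a variety containing $\mathsf K$. It is axiomatized by replacing each variable with its negation in all identities of $\mathsf K$.

**Theorem 7.2.** *For every variety $\mathsf K$ of Heyting algebras, $\mathsf K^\neg$ has the ES property.*

*Proof.* We may assume that $\mathsf K$ is nontrivial, so that it contains all Boolean algebras. Suppose the inclusion of $\mathbf A$ in $\mathbf B$ is a $\mathsf K^\neg$-epimorphism. Its composite with $\neg\neg\colon\mathbf B\to\mathbf B_\neg$ induces an epimorphism of Boolean algebras $\mathbf A_\neg\to\mathbf B_\neg$, which must be surjective. Thus $B_\neg\subseteq A$.

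Suppose $A\ne B$. Since $\mathsf{HA}$ has the ES property, there are distinct homomorphisms $f,g\colon\mathbf B\to\mathbf C\in\mathsf{HA}$ that agree on $A$. We may assume that $f[B]\cup g[B]$ generates $\mathbf C$.

The homomorphism $\neg\neg\colon\mathbf C\to\mathbf C_\neg$ sends these generators into the Boolean subalgebra $f[A_\neg]$. Hence $C_\neg=f[A_\neg]\subseteq f[A]$. As $f[\mathbf A]\in\mathsf K^\neg$, it follows that $\mathbf C\in\mathsf K^\neg$. This contradicts the assumption that the inclusion is an epimorphism. ∎

*Proof of Theorem 1.2(2).* It suffices to show that $\mathsf K^\neg$ is proper when $\mathsf K$ is. This amounts to the known fact that $\mathsf{HA}$ is generated by its regularly generated members [7]. Explicitly, $\mathsf K$ omits the up-set algebra of some finite complete $k$-ary tree, with $k\ge2$. All principal up-sets of this tree are regular, and they generate the algebra. So $\mathsf K^\neg$ omits it too. ∎

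## 8. Non-Integral Varieties

Theorem 1.1 also constrains varieties of commutative residuated lattices $\langle A;\cdot,\to,\wedge,\vee,e\rangle$. Such an algebra is *subidempotent* if $x\cdot x=x$ for all $x\le e$. Examples include the idempotent ones and the Dunn monoids, which algebraize positive relevance logic. The Brouwerian algebras are exactly the subidempotent algebras in which $e$ is the greatest element.

**Theorem 8.1.** *Let $\mathsf K$ be a variety of subidempotent commutative residuated lattices that contains $\mathbf S$. If $\mathsf K$ has the ES property, then $\mathsf{BRA}\subseteq\mathsf K$.*

*Proof.* For $\mathbf C\in\mathsf K$, let $I=\{a\in C:a\to e=e\}$. Then $e\in I\subseteq{\downarrow}e$, and $I$ is an up-set of ${\downarrow}e$. If $a,b\in I$, then
$$(a\cdot b)\to e=a\to(b\to e)=e,$$
so $a\cdot b\in I$. Moreover,
$$a\cdot b\le a\wedge b\le a\vee b\le e,\qquad b\le a\to b\le a\to e=e.$$
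So $I$ is a Brouwerian subalgebra of $\mathbf C$.

Every homomorphism from a Brouwerian algebra into $\mathbf C$ has its range in $I$. Consequently, $\mathsf K\cap\mathsf{BRA}$ inherits the ES property from $\mathsf K$, and Theorem 1.1 applies. ∎

## References

[1] G. Bezhanishvili, *Locally finite varieties*, Algebra Universalis 46 (2001), 531–548.

[2] G. Bezhanishvili, T. Moraschini and J.G. Raftery, *Epimorphisms in varieties of residuated structures*, J. Algebra 492 (2017), 185–211.

[3] N. Bezhanishvili, G. Grilletti and D.E. Quadrellaro, *An algebraic approach to inquisitive and DNA-logics*, Rev. Symb. Log. 15 (2022), 950–990.

[4] W.J. Blok and E. Hoogland, *The Beth property in algebraic logic*, Studia Logica 83 (2006), 49–90.

[5] A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.

[6] L. Esakia, *Heyting Algebras: Duality Theory*, Springer, 2019.

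[7] G. Grilletti and D.E. Quadrellaro, *Esakia duals of regular Heyting algebras*, arXiv:2303.11246.

[8] G. Kreisel, *Explicit definability in intuitionistic logic*, J. Symbolic Logic 25 (1960), 389–390.

[9] L.L. Maksimova, *Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras*, Algebra and Logic 16 (1977), 427–455.

[10] L.L. Maksimova, *Intuitionistic logic and implicit definability*, Ann. Pure Appl. Logic 105 (2000), 83–102.

[11] L.L. Maksimova, *Implicit definability and positive logics*, Algebra and Logic 42 (2003), 37–53.

[12] T. Moraschini and J.J. Wannenburg, *Epimorphism surjectivity in varieties of Heyting algebras*, Ann. Pure Appl. Logic 171 (2020), 102824.
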